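\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\UC}{\mathrm{UCob}}
\newcommand{\VUC}{\mathrm{VUCob}}
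\newcommand{\uUC}{\underline{\mathrm{UCob}}}

\title[Unoriented 2-dimensional TQFTs with rational evaluation]
{Unoriented 2-dimensional TQFTs with arbitrary rational evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the category of unoriented 2-dimensional cobordisms modulo
negligible morphisms for every rational evaluation of closed surfaces. We
find all evaluations for which it is semisimple, and identify it in each
such case with an exterior product of interpolation categories. For the
non-semisimple factors we give explicit bases of all Hom spaces and
generators of the negligible ideal. We also prove a conjecture of Czenky on
Gram determinants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero.
An unoriented 2-dimensional TQFT is a symmetric monoidal functor defined on
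the category $\UC_2$ of unoriented cobordisms between circles. Such functors
correspond to extended Frobenius algebras \cite{TT}. The values of a theory
on closed connected surfaces form three sequences $\alpha,\beta,\gamma$,
called its \emph{evaluation}: a surface with $g$ handles and zero, one or two
crosscaps has value $\alpha_g$, $\beta_g$ or $\gamma_g$. Conversely, any
three sequences define a category $\uUC_{\alpha,\beta,\gamma}$. It is obtained
by linearizing $\UC_2$, evaluating closed components, dividing by negligible
morphisms and taking the pseudo-abelian envelope.

The oriented construction is due to Khovanov and Sazdanovic \cite{KS}.
Khovanov, Ostrik and Kononov \cite{KOK} determined when it gives a semisimple
category, and related the semisimple cases to Deligne's categories
$\Rep(S_t)$, $\Rep(O_t)$ and to $\mathfrak{osp}(1|2)$. For polynomial
generating functions of higher degree they proposed a conjectural basis of
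the state spaces. Meir \cite{Me} extended the framework to general algebraic
structures, and Neyra \cite{N} classified the semisimple open-closed
theories.

The unoriented construction is due to Czenky \cite{Cz}. For three non-zero
geometric progressions with a common ratio $\lambda\neq0$,
\cite[Theorem II]{Cz} gives an equivalence
\begin{equation}\label{eq:czenky}
\uUC_{\alpha,\beta,\gamma}\simeq
\uRep(S_t\wr\ZZ_2)\boxtimes\uRep(S_{t_+})\boxtimes\uRep(S_{t_-}),
\end{equation}
where $t=\frac12(\lambda\alpha_0-\gamma_0)$,
$t_\pm=\frac12(\gamma_0\pm\sqrt\lambda\,\beta_0)$, and underlining denotes
the quotient by negligible morphisms. Collison and Tubbenhauer \cite{CT}
recently proved a counterpart of \eqref{eq:czenky} for the subcategory in
which the orientation reversing cylinder is omitted.

We treat all triples with rational generating functions. Our first result
extends \eqref{eq:czenky} to every semisimple case. An \emph{abelian
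realization} of a triple is an extended Frobenius algebra with that
evaluation in an abelian rigid symmetric tensor category with finite
dimensional Hom spaces.

\begin{maintheorem}\label{thmI}
For arbitrary sequences $\alpha,\beta,\gamma$ the following are equivalent.
\begin{enumerate}
\item $\uUC_{\alpha,\beta,\gamma}$ is semisimple, with finite dimensional Hom
spaces.
\item The triple has an abelian realization.
\item There are finitely supported families of scalars
$(t_\mu)_{\mu\in\kk^\times}$, $(s_\lambda)_{\lambda\in\kk^\times}$ such that
\begin{gather*}
\alpha_g=a_g+\sum_\mu t_\mu\mu^{2g-2}+2\sum_\lambda s_\lambda\lambda^{g-1},\\
\beta_g=b_g+\sum_\mu t_\mu\mu^{2g-1},\qquad
\gamma_g=c_g+\sum_\mu t_\mu\mu^{2g},
\end{gather*}
where $a_g=0$ for $g\ge2$ and $b_g=c_g=0$ for $g\ge1$.
\end{enumerate}
When they hold, there is an equivalence of symmetric tensor categories
\[
\uUC_{\alpha,\beta,\gamma}\simeq\mathcal N\boxtimes
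\Big(\mathop{\boxtimes}_\mu\uRep(S_{t_\mu})\Big)\boxtimes
\Big(\mathop{\boxtimes}_\lambda\uRep(S_{s_\lambda}\wr\ZZ_2)\Big),
\]
where
\[
\mathcal N=\begin{cases}
\uRep(O_{(a_1+c_0)/2-3})\boxtimes\uRep(O_{(a_1-c_0)/2})
 &\text{if }c_0\ne0,\\
\uRep(O_{a_1/2-2})\boxtimes\uRep(O_{a_1/2})
 &\text{if }c_0=0,\ (a_1,b_0)\ne(0,0),\\
\Rep^+(\mathfrak{osp}(1|2))&\text{if }a_1=b_0=c_0=0,\ a_0\ne0,\\
\mathrm{Vec}&\text{if }a_0=a_1=b_0=c_0=0.
\end{cases}
\]
\end{maintheorem}

The category $\Rep^+(\mathfrak{osp}(1|2))$ is recalled in
Section~\ref{sec:cats}. As a consequence we find exactly which triples come
from TQFTs with values in vector spaces (Corollary~\ref{cor:vec}).

To describe the other cases, put $R=\kk[y,z]/(yz)$ and $x=y^2+z$. Here $y$
stands for a crosscap and $x$ for a handle. A triple is the same as a linear
form $e\colon R\to\kk$, through
\begin{equation}\label{eq:e}
e(x^g)=\alpha_g,\qquad e(y^{2g+1})=\beta_g,\qquad e(y^{2g+2})=\gamma_g,
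\end{equation}
and we write $\uUC_e$ for its category. If the generating functions are
rational, then $e$ is a finite sum of forms $e_P$, each supported at one
point $P$ of the nodal curve $yz=0$; see Section~\ref{sec:rational}. The
points of this curve are the node $O=(0,0)$ and the smooth points
$P_\mu=(\mu,0)$ and $Q_\lambda=(0,\lambda)$, for $\mu,\lambda\in\kk^\times$.
The \emph{multiplicity} of a smooth point $P$ is the least $r$ such that
$e_P$ kills the $r$-th power of the maximal ideal $\mm_P$. At the node, let
$p$ and $q$ be the largest positive integers such that
\[
\nu:=e_O(y^p)\ne0,\qquad\delta:=e_O(z^q)\ne0,
\]
with $p=0$, respectively $q=0$, if there is no such integer. Condition (3)
says that all multiplicities are at most $1$, that $p\le2$ and that $q\le1$.
Our second result covers everything else. Write $(a)_+=\max(a,0)$ and
\[
H_e(T)=\sum_{n\ge0}\dim\Hom_{\uUC_e}(0,n)\,\frac{T^n}{n!}.
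\]

\begin{maintheorem}\label{thmII}
Let $e$ be rational. Then $\uUC_e\simeq\boxtimes_P\uUC_{e_P}$ and
$H_e=\prod_PH_{e_P}$. Suppose that $\uUC_{e_P}$ is not semisimple. Put
$d_\ell=r$ if $P=P_\mu$ and $d_\ell=2^{\ell-1}r$ if $P=Q_\lambda$, where $r$
is the multiplicity. If $P=O$, put
\[
d_\ell=\begin{cases}
2^{\ell-1}(q+2-\ell)+(p+1-2\ell)_+&\text{if }\ell\le q,\\
2^q+(p-2q)_+-\eta&\text{if }\ell=q+1,\\
(p+3-2\ell)_+&\text{if }\ell\ge q+2,
\end{cases}
\]
where $\eta=1$ if $p=2q$ and $\delta=-2^q\nu$, and $\eta=0$ otherwise. Then
\[
H_{e_P}(T)=\exp\Big(\sum_{\ell\ge1}d_\ell\frac{T^\ell}{\ell!}\Big),
\]
except when $P=O$ and $q=1$. In that case the right hand side is multiplied by
\[
\exp(-T^2/2)\sum_{n\ge0}
\dim\Hom_{\uRep(O_{\delta/2})}(\one,X^{\otimes n})\frac{T^n}{n!},
\]
where $X$ is the generating object.
\end{maintheorem}

These formulas count explicit bases. The bases, and generators for the
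negligible ideals, are given in Proposition~\ref{prop:smooth} and
Theorem~\ref{thm:node}. The same proof gives a basis for the oriented theory
of any polynomial of degree at least two (Corollary~\ref{cor:oriented}).

Finally we return to geometric progressions. In \cite[Section 7]{Cz} a
spanning set $\mathcal T_n$ of $\Hom(0,n)$ is introduced, and its Gram
determinant is conjectured to vanish only if one of $t,t_\pm$ lies in
$\ZZ_{\ge0}$. The underlines in \eqref{eq:czenky} are removed there
conditionally on this conjecture, for $t,t_\pm\notin\ZZ_{\ge0}$. We prove the
conjecture, and remove the underlines for all values of the parameters.

\begin{maintheorem}\label{thmIII}
Let $\alpha,\beta,\gamma$ be geometric progressions of ratio
$\lambda=\mu^2\ne0$ with arbitrary initial terms. Define $t,t_\pm$ as above,
with $\sqrt\lambda=\mu$. The pseudo-abelian skein category with handle
relation $x=\lambda$ is equivalent to
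\[
\Rep(S_t\wr\ZZ_2)\boxtimes\Rep(S_{t_+})\boxtimes\Rep(S_{t_-}).
\]
The set $\mathcal T_n$ is a basis of its space $\Hom(0,n)$, with Gram
determinant
\[
\prod_\tau 2^{k}\lambda^{n-2k}\mu^{3(k_++k_-)}
[t]_{k_0}[t_+]_{k_+}[t_-]_{k_-}.
\]
Here $[t]_j=t(t-1)\cdots(t-j+1)$. The index $\tau$ runs over partitions of
$\{1,\dots,n\}$ whose blocks are coloured $0$, $+$ or $-$, each block of
colour $0$ carrying a function to $\{\pm1\}$ defined up to overall sign. The
numbers of blocks of each colour are $k_0,k_+,k_-$, and $k$ is their sum.
\end{maintheorem}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:products}
reduces all questions to one point of the curve. Theorems \ref{thmI},
\ref{thmII} and \ref{thmIII} are proved in Sections \ref{sec:I}, \ref{sec:II}
and \ref{sec:III}. Sections \ref{sec:products} and \ref{sec:I} adapt methods
of \cite{KOK,Cz}, and the equivalence of (1) and (2) in Theorem~\ref{thmI} is
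also a case of the main theorem of \cite{Me}. The main new argument is in
Section~\ref{sec:II}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}\hline
Notation&Meaning\\\hline
$\VUC_e$&Linearized cobordisms, with closed components evaluated by $e$.\\\hline
$\UC_{e,I}$&Pseudo-abelian envelope of $\VUC_e$ modulo an ideal $I\subset R$.\\\hline
$\uUC_e$&Pseudo-abelian envelope of $\VUC_e$ modulo negligible morphisms.\\\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories}\label{sec:cats}
Tensor categories are $\kk$-linear, rigid and symmetric, with
$\End(\one)=\kk$. They need not be abelian. Pseudo-abelian means additive and
idempotent complete. The exterior product $\mathcal C\boxtimes\mathcal D$ is
the pseudo-abelian envelope of the category whose objects are pairs and whose
Hom spaces are tensor products. A morphism $f$ is \emph{negligible} if
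$\tr(gf)=0$ for every $g$ in the opposite direction. The following lemma is
standard; compare \cite[Section 2.3]{KOK}.

\begin{lemma}\label{lem:full}
Let $F\colon\mathcal D\to\mathcal C$ be a full symmetric tensor functor.
Suppose that $\mathcal C$ is pseudo-abelian, has no non-zero negligible
morphisms, and is generated by the image of $F$ under sums and summands. Then
$\mathcal C$ is equivalent to the pseudo-abelian envelope of $\mathcal D$
modulo negligible morphisms.
\end{lemma}

\begin{proof}
Since $F$ is full and preserves traces, $f$ is negligible if and only if
$F(f)$ is negligible, that is, zero. So $F$ is fully faithful on the quotient.
\end{proof}

We use the following known categories.
\begin{itemize}
\item Deligne's $\Rep(S_t)$ and $\Rep(O_t)$ \cite{D}. The spaces
$\Hom(\one,X^{\otimes n})$ have bases of partitions and of perfect matchings,
respectively. In $\Rep(O_t)$ the pairing of two matchings is $t$ raised to
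the number of cycles in their union. We call this the \emph{Brauer form}.
\item The category $\Rep(S_t\wr\ZZ_2)$ of Knop and Mori \cite{Kn,Mo}.
\item The oriented analogue of $\uUC_e$ for $\alpha=(a_0,0,0,\dots)$ with
$a_0\ne0$. By \cite[Sections 3 and 5]{KOK} it is equivalent to a semisimple
category of finite dimensional representations of $\mathfrak{osp}(1|2)$. We
denote that category by $\Rep^+(\mathfrak{osp}(1|2))$.
\end{itemize}
The quotients $\uRep(S_t)$, $\uRep(O_t)$ and $\uRep(S_t\wr\ZZ_2)$ are
semisimple for all $t$. For $t\in\ZZ_{\ge0}$ they are the representation
categories of the corresponding groups \cite{D,Kn}.

\subsection{Unoriented cobordisms}
The category $\UC_2$ is freely generated, as a symmetric monoidal category,
by an \emph{extended Frobenius algebra}; see \cite{TT} and
\cite[Sections 2 and 3]{Cz}. This is a commutative Frobenius algebra
$(A,m,u,\Delta,\varepsilon)$ with an involutive automorphism $\phi$ and a
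morphism $\theta\colon\one\to A$ such that
\[
\phi y=y,\qquad m(\phi\otimes\id)\Delta u=y^2u,\qquad
\text{where }y=m(\theta\otimes\id).
\]
The handle $x=m\Delta$ satisfies $xy=y^3$. Hence $R$ acts on $A$, with
$z=x-y^2$. This action commutes with $\phi$, and an element of $R$ moves
freely on a connected component of a cobordism.

Let $\VUC_e$ be the linearization of $\UC_2$ in which closed components are
evaluated by \eqref{eq:e}. The space $V(n)=\Hom_{\VUC_e}(0,n)$ has a basis of
cobordisms without closed components. Gluing along the boundary gives a
symmetric bilinear form $(\ ,\ )$ on $V(n)$, whose radical consists of the
negligible morphisms. The quotient $\Hom_{\uUC_e}(0,n)$ is the \emph{state
space} of $n$ circles. By duality, $\Hom(n_1,n_2)\cong\Hom(0,n_1+n_2)$, and
tensor ideals are determined by their parts in the spaces $V(n)$.

Let $C_\ell\subset V(\ell)$ be the span of the connected cobordisms, for
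$\ell\ge1$. Let $\xi\in C_\ell$ be the iterated coproduct of $u$. For
$J\subset\{2,\dots,\ell\}$ put $\xi_J=\phi_J\xi$, where $\phi_J$ applies
$\phi$ to the circles in $J$. By the classification of surfaces (see
\cite[Section 3]{Cz}), the connected cobordisms are the $x^g\xi_J$ with
$g\ge0$ and the $y^k\xi$ with $k\ge1$. Moreover $y\xi_J=y\xi$. Since
$x^g=y^{2g}+z^g$ for $g\ge1$, another basis of $C_\ell$ is
\begin{equation}\label{eq:Cbasis}
z^g\xi_J\quad(g\ge0,\ J\subset\{2,\dots,\ell\}),\qquad y^k\xi\quad(k\ge1).
\end{equation}

Given sets $\cB_\ell\subset C_\ell$, a \emph{$\cB$-product} in $V(n)$ is
formed by choosing a partition of $\{1,\dots,n\}$ and placing an element of
$\cB_{|U|}$ on each block $U$, preserving the order of the circles. The
exponential generating function for the number of $\cB$-products is
\begin{equation}\label{eq:exp}
\exp\Big(\sum_{\ell\ge1}|\cB_\ell|\,T^\ell/\ell!\Big).
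\end{equation}

Two partitions of $\{1,\dots,n\}$ define a bipartite \emph{gluing graph}
$\Gamma$, with a vertex for each block and an edge for each circle. The
pairing of two products is a product over the components of $\Gamma$.
Consider a component with $E$ edges and with vertices labelled
$f_1\xi_{J_1},\dots,f_v\xi_{J_v}$, where $f_i\in R$. Note that $v\ge2$. Let
$b=E-v+1$ be its first Betti number. Call the component \emph{orientable} if
the $\xi_{J_i}$ glue to an orientable surface; this is automatic if $b=0$.
By an Euler characteristic count, the component contributes
\begin{equation}\label{eq:glue}
e(f_1\cdots f_v\,x^b)\ \text{ if it is orientable},\qquad
e(f_1\cdots f_v\,y^{2b})\ \text{ otherwise}.
\end{equation}
In particular, on $C_\ell$ with $\ell\ge2$ we have
\begin{equation}\label{eq:conn}
(f\xi_J,f'\xi_{J'})=e(ff'y^{2\ell-2})+[J=J']\,e(ff'z^{\ell-1}),
\end{equation}
where a condition in brackets stands for $1$ if it holds and for $0$
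otherwise. On $C_1$ the pairing is $e(ff')$.

\subsection{Rational evaluations}\label{sec:rational}
Call $e$ \emph{rational} if $\alpha,\beta,\gamma$ have rational generating
functions. The $\kk[x]$-module $R$ is free on $1,y,y^2$. So $e$ is rational
if and only if it kills $\sigma R$ for some non-zero $\sigma\in\kk[x]$, that
is, if and only if it kills an ideal of finite codimension. Let $I_e$ be the
largest ideal killed by $e$. For rational $e$, the decomposition of $R/I_e$
into local algebras gives the decomposition $e=\sum_Pe_P$, where $e_P$ kills
a power of $\mm_P$.

Let $I\subset I_e$ be an ideal of finite codimension. By \eqref{eq:glue}, it
acts on the circle by negligible morphisms. We denote by $\UC_{e,I}$ the
pseudo-abelian envelope of the quotient of $\VUC_e$ by the tensor ideal they
generate. The pseudo-abelian skein categories of \cite{Cz} are those for
which $I$ is generated by the handle polynomial. Hom spaces in $\UC_{e,I}$
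are finite dimensional, so idempotents lift from quotients. Hence the
quotient of $\UC_{e,I}$ by negligible morphisms is $\uUC_e$, for every $I$.

\begin{remark}
We do not require the denominators for $\beta$ and $\gamma$ to divide the
reduced denominator for $\alpha$. This is stated in \cite[Section 4]{Cz} as
a necessary condition for a finite realization, but cancellation can occur
in $\alpha$. For instance, $t=-1$, $t_+=2$, $t_-=0$ in Theorem~\ref{thmIII}
gives $\alpha=0$ and $\beta\ne0$.
\end{remark}

\section{Exterior product decompositions}\label{sec:products}

The argument below is that of \cite[Section 2.4]{KOK} and
\cite[Section 5]{Cz}. We use all idempotents of $R/I$, and not only those
that are polynomials in the handle.

\begin{proposition}\label{prop:dec}
Let $I\subset I_e$ have finite codimension, and let $R/I=\prod_PR/I_P$ be the
decomposition into local algebras. Then
\[
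\UC_{e,I}\simeq\boxtimes_P\UC_{e_P,I_P},\qquad
\uUC_e\simeq\boxtimes_P\uUC_{e_P},\qquad H_e=\prod_PH_{e_P}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal C$ be pseudo-abelian. Symmetric tensor functors
$\UC_{e,I}\to\mathcal C$ correspond to extended Frobenius algebras $A$ in
$\mathcal C$ that have evaluation $e$ and are killed by $I$. The idempotents
of $R/I$ act on $A$ by module and comodule maps commuting with $\phi$. They
therefore split $A$ into a direct sum of extended Frobenius algebras $A_P$,
where $A_P$ has evaluation $e_P$ and is killed by $I_P$. Conversely, the
direct sum of such a family has evaluation $e$ and is killed by $I$. So the
two sides of the first equivalence have the same universal property.

The trace form on a tensor product of Hom spaces is the product of the trace
forms. Dividing by its radical gives the second equivalence. It sends the
circle to the sum of the circles of the factors. Expanding the $n$-th tensor
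power of this sum gives the formula for $H_e$.
\end{proof}

\section{Equivalence with products of Deligne categories}\label{sec:I}

\subsection{Smooth points of multiplicity at most one}

\begin{proposition}\label{prop:simple}
Let $t\in\kk$.
\begin{enumerate}
\item If $P=P_\mu$ and $e(f)=t\mu^{-2}f(P)$, then
$\UC_{e,\mm_P}\simeq\Rep(S_t)$. The products of the cobordisms $\xi$ form a
basis of $\Hom(0,n)$.
\item If $P=Q_\lambda$ and $e(f)=2t\lambda^{-1}f(P)$, then
$\UC_{e,\mm_P}\simeq\Rep(S_t\wr\ZZ_2)$. The products of the cobordisms
$\xi_J$ form a basis of $\Hom(0,n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the functors of \cite[Sections 6 and 7]{Cz}.

(1) Here $y=\mu$ and $z=0$, so $\phi y=y$ gives $\phi=\id$. Thus the stated
products span. Take the standard Frobenius algebra in $\Rep(S_t)$, multiply
its coproduct by $\mu^2$ and its counit by $\mu^{-2}$, and put $\phi=\id$,
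$\theta=\mu u$. The resulting functor sends the products to non-zero
multiples of the partition basis. So it is an equivalence.

(2) Here $\theta=0$ and $x=\lambda$, so again the stated products span. Let
$A$ be the algebra of functions on $\ZZ_2$, normalized to have handle
$\lambda$, with $\phi$ exchanging the two points and $\theta=0$. It induces an
algebra $\langle A\rangle_t$ in $\Rep(S_t\wr\ZZ_2)$ with evaluation $e$, which
generates that category. The associated functor is full
\cite[Section 6]{Cz}. Indeed, by \cite[Proposition 4.24]{Mo} the space
$\Hom(\one,\langle A\rangle_t^{\otimes n})$ is spanned by products of
connected diagrams labelled by $\ZZ_2$-invariants of $A^{\otimes\ell}$, and
the $\xi_J$ map to a basis of these invariants. This does not require
$t\ne0$. By the definition of the category in \cite{Mo}, for every $t$,
\[
\dim\Hom(\one,\langle A\rangle_t^{\otimes n})
=\sum_\pi\prod_{U\in\pi}\dim(A^{\otimes|U|})^{\ZZ_2}
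=\sum_\pi\prod_{U\in\pi}2^{|U|-1},
\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. This is the number
of products. So they form a basis and the functor is an equivalence.
\end{proof}

\subsection{The node, with $p\le2$ and $q\le1$}

\begin{proposition}\label{prop:N}
Let $e=e_O$ with $p\le2$ and $q\le1$. Put $a_0=e(1)$, $a_1=e(x)$, $b_0=e(y)$
and $c_0=e(y^2)$. Then $\uUC_e$ is equivalent to the category $\mathcal N$ of
Theorem~\ref{thmI}.
\end{proposition}

\begin{proof}
Assume first that $(a_1,b_0,c_0)\ne(0,0,0)$. Let $X_+$ and $X_-$ be the
generators of the first and second factor of $\mathcal N$. If $c_0\ne0$, let
$L=\one w$ be a copy of the unit with the form $(w,w)=c_0$. If $c_0=0$, put
$L=0$ and $w=0$. The parameters in $\mathcal N$ are chosen so that
\begin{equation}\label{eq:dims}
2+\dim L+\dim X_++\dim X_-=a_1,\qquad 2+\dim L+\dim X_+-\dim X_-=c_0 .
\end{equation}
Let $X$ be the orthogonal sum $L\oplus X_+\oplus X_-$. As in
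\cite[Section 2.2]{KOK}, form the commutative algebra
\[
A=\one u\oplus X\oplus\one\omega,
\]
graded in degrees $0,1,2$, with unit $u$ and with the product
$X\otimes X\to\one\omega$ given by the form. It is Frobenius for the counit
$\varepsilon(u)=a_0$, $\varepsilon|_X=0$, $\varepsilon(\omega)=1$, and
\[
\Delta u=u\otimes\omega+\omega\otimes u-a_0\,\omega\otimes\omega
+\mathrm{coev}_X .
\]
Let $\phi$ be $-1$ on $X_-$ and $1$ on the other summands, and put
$\theta=w+b_0\omega$. Multiplication by $\theta$ lands in
$L\oplus\one\omega$, so $\phi y=y$. By \eqref{eq:dims},
\[
m\Delta u=a_1\omega,\qquad m(\phi\otimes\id)\Delta u=c_0\omega=\theta^2 .
\]
Thus $A$ is an extended Frobenius algebra. On it $x^2=y^3=0$, and its
evaluation is $e$.

We check that the functor $F\colon\VUC_e\to\mathcal N$ defined by $A$ is full.
One of $m\Delta u$, $\theta^2$, $\theta$ is a non-zero multiple of $\omega$.
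So $u$, $\omega$ and $w$ lie in the image of $F$. The coordinates along these
three summands are
\[
\varepsilon(\omega\,\cdot),\qquad
\varepsilon-a_0\varepsilon(\omega\,\cdot),\qquad
c_0^{-1}\varepsilon(w\,\cdot)\quad(\text{if }c_0\ne0),
\]
and they lie in the image too. So does the projection $(1-\phi)/2$ onto
$X_-$, and hence the projection onto $X_+$. The evaluations and coevaluations
of $X_\pm$ are components of $\varepsilon m$ and $\Delta u$. Together with the
symmetry they generate all morphisms between tensor products of the $X_\pm$.
So $F$ is full, and Lemma~\ref{lem:full} applies.

Now let $a_1=b_0=c_0=0$. Then only unions of spheres can have non-zero value,
so $\theta$ is negligible. The morphism $\phi-\id$ is negligible as well.
Indeed, regluing a closed surface by a reflection along a separating circle
preserves its diffeomorphism type, while for a non-separating circle both
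surfaces have value zero. So the functor from the oriented cobordism category
with evaluation $(a_0,0,0,\dots)$ to $\uUC_e$ is full. If $a_0\ne0$,
Lemma~\ref{lem:full} gives $\Rep^+(\mathfrak{osp}(1|2))$. If $a_0=0$, the
identity of the circle is negligible and we get $\mathrm{Vec}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmI}}

\begin{proof}[Proof of Theorem \ref{thmI}]
If (1) holds, the circle in $\uUC_e$ is an abelian realization.

Suppose that $A$ is an abelian realization, and let $I$ be the kernel of
$R\to\End(A)$. It has finite codimension and is killed by $e$, so $e$ is
rational. For $f\in R$ we have
\[
\tr_A(f)=e(xf),\qquad\tr_A(\phi f)=e(y^2f).
\]
If $f\in\mm_P$, then $f$ and $\phi f$ are nilpotent on the summand $A_P$.
Nilpotent endomorphisms in an abelian tensor category have trace zero
\cite[Corollaire 3.6]{D}. Hence
\[
e_P(x\mm_P)=e_P(y^2\mm_P)=0.
\]
At a smooth point $x(P)\ne0$, so $e_P(\mm_P)=0$ and $e_P$ has one of the
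forms in Proposition~\ref{prop:simple}. At the node, $y^k\in y^2\mm_O$ for
$k\ge3$ and $z^g=xz^{g-1}\in x\mm_O$ for $g\ge2$. So $p\le2$ and $q\le1$.
By \eqref{eq:e}, this is (3).

If (3) holds, Propositions \ref{prop:dec}, \ref{prop:simple} and
\ref{prop:N} give the stated equivalence. All its factors are semisimple and
$\kk$ is algebraically closed, so (1) follows.
\end{proof}

\begin{corollary}\label{cor:vec}
A triple is the evaluation of an unoriented TQFT with values in
$\mathrm{Vec}$ if and only if it satisfies (3) with all
$t_\mu,s_\lambda\in\ZZ_{\ge0}$, and one of the following holds:
\begin{itemize}
\item $a_0=a_1=b_0=c_0=0$;
\item $(a_1,b_0,c_0)\ne(0,0,0)$, and both orthogonal parameters in
$\mathcal N$ lie in $\ZZ_{\ge0}$.
\end{itemize}
\end{corollary}

\begin{proof}
Under these conditions $\uUC_e$ is the representation category of a group, so
it has a fibre functor. Conversely, a realization $A$ in $\mathrm{Vec}$ gives
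a functor $\UC_{e,I}\to\mathrm{Vec}$ for some $I$. Every object of $\uUC_e$
lifts to $\UC_{e,I}$, and so has dimension in $\ZZ_{\ge0}$. Each parameter is
such a dimension; for $s_\lambda$, take the image of $(1-\phi)/2$ in its
factor. Finally, if $a_1=0$ then the vector space $A_O$ has dimension zero,
which forces $a_0=0$.
\end{proof}

\section{State spaces of the non-semisimple factors}\label{sec:II}

\subsection{Leading terms}
Linear independence will come from the following lemma. Related arguments
with degrees in Gram matrices appear in \cite[Section 6]{Cz} and \cite{IZ}.

\begin{lemma}\label{lem:weights}
Let $W=\bigoplus_{i\in\ZZ}W_i$ carry a bilinear form with $(W_i,W_j)=0$ for
$i+j>0$. Let $(\ ,\ )_0$ agree with this form on $W_i\times W_{-i}$ and
vanish on the other $W_i\times W_j$. Let $v_1,\dots,v_M\in W$ have lowest
homogeneous components $\bar v_1,\dots,\bar v_M$. If
$\det(\bar v_i,\bar v_j)_0\ne0$, then
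$\det(v_i,v_j)=\det(\bar v_i,\bar v_j)_0$.
\end{lemma}

\begin{proof}
Let $w_i$ be the weight of $\bar v_i$. By hypothesis some permutation $\sigma$
has $w_i+w_{\sigma(i)}=0$ for all $i$, so $\sum_iw_i=0$. A permutation
$\sigma$ contributing to $\det(v_i,v_j)$ has $w_i+w_{\sigma(i)}\le0$ for all
$i$. These numbers add up to zero, so they all vanish. Finally
$(v_i,v_j)=(\bar v_i,\bar v_j)_0$ whenever $w_i+w_j=0$.
\end{proof}

\subsection{Smooth points of higher multiplicity}

\begin{proposition}\label{prop:smooth}
Let $e=e_P$, where $P$ is smooth of multiplicity $r\ge2$. Put
\[
\cB_\ell=\begin{cases}
\{(y-\mu)^k\xi:0\le k<r\}&\text{if }P=P_\mu,\\
\{(z-\lambda)^k\xi_J:0\le k<r,\ J\subset\{2,\dots,\ell\}\}
&\text{if }P=Q_\lambda.
\end{cases}
\]
The $\cB$-products form bases of the state spaces. The negligible ideal is
generated by $I_e$, that is, $\uUC_e=\UC_{e,I_e}$.
\end{proposition}

\begin{proof}
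Let $s=y-\mu$ or $s=z-\lambda$, respectively. Then $R/I_e=\kk[s]/(s^r)$ and
$e(s^{r-1})\ne0$. At $P_\mu$ the element $y$ is invertible modulo $I_e$, so
$\phi=\id$ in $\UC_{e,I_e}$. At $Q_\lambda$ we have $y\in I_e$. In both cases
the products span $\Hom(0,n)$ in $\UC_{e,I_e}$. It remains to show that their
Gram matrix is non-singular.

Grade the vector space freely spanned by the products, giving $s^k\xi_J$ the
weight $2k-(r-1)$ and adding weights over blocks. Consider a component of a
gluing graph with $v$ vertices, on which the exponents of $s$ add up to $j$.
Its total weight is
\[
2\big(j-(r-1)\big)-(r-1)(v-2).
\]
If its contribution is non-zero, then $j\le r-1$. The weight is then at most
zero, with equality only for $j=r-1$ and $v=2$. Thus $(\ ,\ )_0$ pairs only
products with the same partition. On a block of size $\ell$ it is
\[
(s^k\xi_J,s^{k'}\xi_{J'})_0=[k+k'=r-1]\,[J=J']\;x(P)^{\ell-1}e(s^{r-1}),
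\]
by \eqref{eq:glue}. This is non-degenerate, and Lemma~\ref{lem:weights}
applies.
\end{proof}

\subsection{The node}
Until the end of Section~\ref{sec:indep} we assume that $e=e_O$, and that
$p\ge3$ or $q\ge2$. Put
\[
p_\ell=(p+3-2\ell)_+,\qquad q_\ell=(q+2-\ell)_+ .
\]

\begin{definition}\label{def:B}
Define $\cB_\ell\subset C_\ell$ as follows.
\begin{enumerate}
\item[(A)] If $q\ge2$ and $\ell\le q$, take all $z^g\xi_J$ with
$0\le g<q_\ell$, and the $y^k\xi$ with $1\le k\le p_\ell-2$.
\item[(B)] If $\ell=q+1$ and $p\le2q$, take all $\xi_J$, but omit $\xi$ when
$p=2q$ and $\delta=-2^q\nu$. In this case $q\ge2$.
\item[(C)] In all other cases take the $y^k\xi$ with $0\le k<p_\ell$. If
$\ell=q+1$, add the elements $\frac12(\xi-\xi_J)$ with $J\ne\emptyset$.
\end{enumerate}
\end{definition}

In each case $|\cB_\ell|$ is the number $d_\ell$ of Theorem~\ref{thmII}.

When $q=1$, the set $\cB_2$ contains $\rho=\frac12(\xi-\xi_{\{2\}})$. The
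copies of $\rho$ in a $\cB$-product form a perfect matching $M$ of a subset
$U$ of the circles; write $\rho_M$ for their product. For each $U$ fix a set
of perfect matchings that is a basis modulo the radical of the Brauer form
with parameter $\delta/2$. Call a product \emph{reduced} if its matching
belongs to this set. When $q\ne1$, call every $\cB$-product reduced.

\begin{theorem}\label{thm:node}
The reduced $\cB$-products form bases of the state spaces. The negligible
ideal is generated by the elements $\tilde c$ of Lemma~\ref{lem:cumulant},
for $c\in K_\ell$ and $\ell\ge1$, together with the relations of
Lemma~\ref{lem:brauer} when $q=1$.
\end{theorem}

\subsection{Cumulants and spanning}
The algebra $B=R/I_e$ is local, with maximal ideal $\mm\ne0$, and the form
$e(ff')$ makes it a Frobenius algebra. Let $D=\dim B$. Its handle element
$h=\sum_if_if^i$, where $(f_i)$ and $(f^i)$ are dual bases, satisfies
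\[
e(hf)=\tr(f\colon B\to B)=D\,f(O).
\]
Hence $h\mm=0$. In particular $h$ is not a unit, so
\begin{equation}\label{eq:h}
h\mm=0,\qquad h^2=0.
\end{equation}

Let $c\mapsto c(O)$ be the linear form on $C_\ell$ that sends $f\xi_J$ to
$f(O)$. Define a bilinear form on $C_\ell$ by
\[
\langle c,c'\rangle=(c,c')-[\ell=2]\,D\,c(O)\,c'(O),
\]
and let $K_\ell$ be its radical. The next lemma shows that a relation among
connected cobordisms, tested only against connected cobordisms, can be
corrected by disconnected terms to a negligible morphism. The correction is
the classical formula for cumulants in terms of moments \cite{Sp}, with
values in $B$.

\begin{lemma}\label{lem:cumulant}
There is a linear map $C_\ell\to V(\ell)$, $c\mapsto\tilde c$, such that:
\begin{enumerate}
\item $\tilde c-c$ is a combination of disconnected cobordisms;
\item $\tilde c$ is orthogonal to all disconnected cobordisms;
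\item $(\tilde c,c')=\langle c,c'\rangle$ for all $c'\in C_\ell$.
\end{enumerate}
In particular, $\tilde c$ is negligible for $c\in K_\ell$.
\end{lemma}

\begin{proof}
For $\ell=1$ take $\tilde c=c$. Let $\ell\ge2$. It is enough to treat the
basis \eqref{eq:Cbasis}. The operator $\phi_J$ is self-adjoint, preserves
connected and disconnected cobordisms, and preserves $c\mapsto c(O)$. So we
may assume that $c=f\xi$.

Let $\Delta_B^{(k)}\colon B\to B^{\otimes k}$ be the iterated coproduct of
$B$. It is characterized by
\[
e^{\otimes k}\big(\Delta_B^{(k)}(f)\,(f_1\otimes\dots\otimes f_k)\big)
=e(ff_1\cdots f_k).
\]
By the Frobenius relations, multiplying its $k$ tensor factors together in
$j$ non-empty groups turns $\Delta_B^{(k)}(f)$ into
$\Delta_B^{(j)}(h^{k-j}f)$.

Let $\pi$ be a partition of $\{1,\dots,\ell\}$ with $k$ blocks. Place $\xi$
on every block, and act on these $k$ components by a lift of
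$\Delta_B^{(k)}(f)$ to $R^{\otimes k}$. For $k=1$ use the lift $f$. Call the
result $S_\pi$, and put
\[
\tilde c=\sum_\pi M(\pi)S_\pi,\qquad M(\pi)=(-1)^{k-1}(k-1)! .
\]
Property (1) is clear. The numbers $M(\pi)$ are values of the M\"obius
function of the partition lattice. Writing $\pi\ge\sigma$ when $\pi$ is
coarser than $\sigma$, and $|\sigma|$ for the number of blocks, we have
\begin{equation}\label{eq:mobius}
\sum_{\pi\ge\sigma}M(\pi)=[\,|\sigma|=1\,],\qquad
\sum_{\pi\not\ge\sigma}M(\pi)=-[\,|\sigma|=1\,].
\end{equation}
The second identity holds because the sum over all $\pi$ is zero for
$\ell\ge2$.

Let $S$ be a cobordism with partition $\sigma$ and components
$f'_i\xi_{J_i}\in C_{\ell_i}$. Put $f'=\prod_if'_i$. Suppose that the gluing
graph of $\pi$ and $\sigma$ has $j$ components and total first Betti number
$b$. Then
\begin{equation}\label{eq:euler}
b+(k-j)=\ell-|\sigma|,
\end{equation}
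and $k\ge j$, with equality exactly when $\pi\ge\sigma$. By \eqref{eq:glue}
and the properties of $\Delta_B^{(k)}$,
\[
(S_\pi,S)=e(ff'h^{k-j}g_\pi),
\]
where $g_\pi$ is the product of the powers of $x$ and $y^2$ that
\eqref{eq:glue} assigns to the components of the graph. Thus $g_\pi=1$ if
$b=0$, and $g_\pi\in\mm$ if $b>0$.

Suppose that $\pi\ge\sigma$. A component of the graph is then orientable
exactly when all its sets $J_i$ are empty. Since $xy=y^3$, we get
\[
g_\pi=\prod_{J_i=\emptyset}x^{\ell_i-1}\prod_{J_i\ne\emptyset}y^{2\ell_i-2}.
\]
This does not depend on $\pi$, so $(S_\pi,S)=(c,S)$.

Suppose that $\pi\not\ge\sigma$, so that $k-j\ge1$. If $\ell-|\sigma|\ge2$,
then $(S_\pi,S)=0$ by \eqref{eq:h} and \eqref{eq:euler}. Otherwise
$\ell-|\sigma|=1$, $k-j=1$ and $b=0$, so $(S_\pi,S)=Df(O)f'(O)$. Again the
value does not depend on $\pi$.

By \eqref{eq:mobius}, $(\tilde c,S)=0$ if $|\sigma|>1$. If $|\sigma|=1$, we
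get
\[
(\tilde c,S)=(c,S)-[\ell=2]\,Df(O)f'(O)=\langle c,S\rangle.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:span}
The $\cB$-products span $V(n)$ modulo the tensor ideal generated by the
elements $\tilde c$, for $c\in K_\ell$ and $\ell\ge1$.
\end{lemma}

\begin{proof}
We claim that the following elements lie in $K_\ell$:
\begin{enumerate}
\item[(i)] $y^k\xi$ for $k\ge\max(p_\ell,1)$, and $z^g\xi_J$ for
$g\ge\max(q_\ell,1)$;
\item[(ii)] $\xi-\xi_J$ if $q_\ell=0$, and $\xi$ if $p_\ell=q_\ell=0$;
\item[(iii)] $\delta\,y^{p_\ell-1}\xi-\nu\sum_Jz^{q_\ell-1}\xi_J$ if
$p_\ell\ge2$ and $q_\ell\ge2$;
\item[(iv)] $\sum_J\xi_J$ if $\ell=q+1$, $p=2q$ and $\delta=-2^q\nu$.
\end{enumerate}
Pair them with $f'\xi_{J'}$ using \eqref{eq:conn}. In (i) and (ii) only
values of $e$ on the ideal $(y^{p+1},z^{q+1})$ remain, and these vanish. In
(iii) we get $(\delta\nu-\nu\delta)f'(O)=0$, and in (iv) we get
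$(2^q\nu+\delta)f'(O)=0$. The correction term in $\langle\ ,\ \rangle$ plays
no role, because the listed elements with $c(O)\ne0$ occur only for
$\ell\ge3$. This proves the claim.

Comparing with \eqref{eq:Cbasis}, we see that $\cB_\ell$ spans
$C_\ell/K_\ell$. In case (A) use (i), and use (iii) to remove
$y^{p_\ell-1}\xi$. In case (B) use (i) and (iv). In case (C) use (i) and (ii),
and when $q=\ell=1$ use (iii) to remove $z\xi$.

By Lemma~\ref{lem:cumulant}(1), every connected cobordism is therefore
congruent to a combination of elements of $\cB_\ell$ and of disconnected
cobordisms. Apply this to each component of a cobordism in $V(n)$. The lemma
follows by descending induction on the number of components, which is at most
$n$.
\end{proof}

\subsection{Linear independence}\label{sec:indep}
We separate the two branches of the curve. Define linear forms $e_Y$ on
$\kk[y]$ and $e_Z$ on $\kk[z]$ that agree with $e$ on positive powers, with
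$e_Y(1)=e(1)$ and $e_Z(1)=0$. Then
\[
e(f)=e_Y(f(y,0))+e_Z(f(0,z)).
\]
For each block size $\ell$ introduce symbols $Y_k$ and $Z_{g,J}$, where
$k,g\ge0$ and $J\subset\{2,\dots,\ell\}$. Let $W(n)$ have as a basis the
partitions of $\{1,\dots,n\}$ with a symbol on each block. Pair two basis
elements by multiplying the following contributions of the components of the
gluing graph:
\begin{itemize}
\item $e_Y(y^j)$ with $j=2b+\sum_ik_i$, if the vertices are symbols
$Y_{k_i}$;
\item $e_Z(z^j)$ with $j=b+\sum_ig_i$, if the vertices are symbols
$Z_{g_i,J_i}$ and the component is orientable;
\item zero in all other cases.
\end{itemize}
Define $\iota\colon V(n)\to W(n)$ block by block, by
\[
\xi_J\mapsto Y_0+Z_{0,J},\qquad y^k\xi\mapsto Y_k,\qquad
z^g\xi_J\mapsto Z_{g,J}\qquad(k,g\ge1).
\]
By \eqref{eq:glue}, $\iota$ preserves the pairings.

\begin{lemma}\label{lem:brauer}
Let $q=1$. The pairing of the $\rho_M$ is the Brauer form with parameter
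$\delta/2$. If $\sum_Ma_MM$ lies in the radical of that form, then
$\sum_Ma_M\rho_M$ is negligible.
\end{lemma}

\begin{proof}
We have $\iota(\rho)=\frac12(Z_{0,\emptyset}-Z_{0,\{2\}})$. Suppose that a
basis element $S$ of $W(n)$ pairs non-trivially with some $\iota(\rho_M)$.
Then $S$ has only symbols $Z$. It has no block of size one, because the two
terms of the adjacent $\rho$ would cancel. So every vertex of the gluing
graph has degree at least $2$. Each component has $j\le1$, so it is a cycle
and all its $g_i$ vanish. Hence $S$ is a perfect matching $M'$ labelled by
symbols $Z_{0,J}$.

Let $S$ be of this form, with $i$ labels $J\ne\emptyset$. A cycle is
orientable exactly when it has an even number of non-empty labels. On each
cycle this selects half of the terms in the expansion of the $\rho$'s, all
with the same sign. So for every $M$,
\[
(\iota(\rho_M),S)=(-1)^i(\delta/2)^{\#\{\text{cycles of }M\cup M'\}}.
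\]
Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:indep}
The Gram matrix of the reduced $\cB$-products is non-singular.
\end{lemma}

\begin{proof}
\emph{Weights.} Put $p'=\max(p,2)$ and $q'=\max(q,1)$. Put $N=p'+1$ if
$q\ge2$, and $N=1$ if $q\le1$. On a block of size $\ell$ set
\[
\mathrm{wt}(Y_k)=2k+2\ell-2-p',\qquad
\mathrm{wt}(Z_{g,J})=N(2g+\ell-1-q'),
\]
and grade $W(n)$ by the sum over blocks. In a component of a gluing graph the
block sizes add up to $2E=2(b+v-1)$. So a component with symbols $Y$,
respectively $Z$, has total weight
\[
2(j-p')-(p'-2)(v-2),\qquad\text{respectively}\qquad
N\big(2(j-q')-(q'-1)(v-2)\big).
\]
A non-zero contribution requires $j\le p$, respectively $j\le q$. Its weight
is then at most zero, so Lemma~\ref{lem:weights} applies to $W(n)$. Moreover,
in $(\ ,\ )_0$ every component must have weight zero. This forces $v=2$ for
components with symbols $Y$ if $p\ge3$, and for components with symbols $Z$
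if $q\ge2$.

\emph{Lowest terms.} We find the lowest terms of $\iota(\cB_\ell)$. Only the
images of the $\xi_J$ can fail to be homogeneous.

In case (A), $\mathrm{wt}(Z_{0,J})\le-N<-p'\le\mathrm{wt}(Y_0)$. The lowest
terms are the $Z_{g,J}$ with $0\le g<q_\ell$ and the $Y_k$ with
$1\le k\le p_\ell-2$.

In case (B), $\mathrm{wt}(Z_{0,J})=0$ and $\mathrm{wt}(Y_0)=2q-p'$. The lowest
terms are the $Z_{0,J}$ if $p<2q$, and the $Y_0+Z_{0,J}$ if $p=2q$.

In case (C), suppose that $\cB_\ell\ne\emptyset$. Then $p_\ell\ge1$, $p\ge3$
and $\mathrm{wt}(Y_0)=1-p_\ell\le0$. We claim that
$\mathrm{wt}(Y_0)<\mathrm{wt}(Z_{0,\emptyset})$. If $\ell>q'+1$, the second
weight is positive. If $\ell=q'+1$, it is zero and $p_\ell\ge2$. If
$\ell\le q'$, then $q\le1$ and $\ell=1$, and the two weights are $-p$ and
$-1$. So the lowest terms are the $Y_k$ with $0\le k<p_\ell$, together with
the $\frac12(Z_{0,\emptyset}-Z_{0,J})$ when $\ell=q+1$.

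\emph{One block.} Let $G_\ell$ be the matrix of $(\ ,\ )_0$ on these lowest
terms. For the symbols that occur,
\[
(Y_k,Y_{k'})_0=\nu\,[k+k'=p_\ell-1],\qquad
(Z_{g,J},Z_{g',J'})_0=\delta\,[J=J']\,[g+g'=q_\ell-1].
\]
Let $\mathbf I$ be an identity matrix and $\mathbf J$ a matrix of ones. In
case (A), $G_\ell$ has exactly one non-zero entry in each row and column. In
case (C), it is an invertible antidiagonal matrix, with an additional
diagonal block when $\ell=q+1$. That block is
$\frac\delta4(\mathbf I+\mathbf J)$ of size $2^q-1$, and
$\det(\mathbf I+\mathbf J)=2^q$. In case (B), $G_\ell=\delta\mathbf I$ if
$p<2q$. If $p=2q$, then $G_\ell=\delta\mathbf I+\nu\mathbf J$, with
determinant $\delta^{d_\ell-1}(\delta+d_\ell\nu)$. The last factor is
$\delta+2^q\nu\ne0$ if $\xi$ was kept, and $-\nu$ if it was omitted. So
$G_\ell$ is always non-singular.

\emph{Products.} Pair two products of lowest terms by $(\ ,\ )_0$. If $p\le2$,
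symbols $Y$ occur only on blocks of size one, so a component made of them has
$v=2$ in any case. If $q=0$, no symbols $Z$ occur. Hence for $q\ne1$ all
contributing components have $v=2$, which means that the two partitions
coincide. The matrix of $(\ ,\ )_0$ is then
$\bigoplus_\pi\bigotimes_{U\in\pi}G_{|U|}$, which is non-singular.

For $q=1$ the symbols $Z$ come only from $\rho$. Two products are orthogonal
unless their copies of $\rho$ cover the same set and their partitions of the
complement coincide. By Lemma~\ref{lem:brauer}, each diagonal block is a
tensor product of invertible antidiagonal matrices and of the Brauer form on
the chosen matchings. It is therefore non-singular.

In all cases Lemma~\ref{lem:weights} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmII}}

\begin{proof}[Proof of Theorem \ref{thm:node}]
The proposed generators are negligible by Lemmas \ref{lem:cumulant} and
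\ref{lem:brauer}. By Lemma~\ref{lem:span} and the choice of matchings, the
reduced products span $V(n)$ modulo the tensor ideal they generate. By
Lemma~\ref{lem:indep}, no non-trivial combination of reduced products is
negligible. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmII}]
The decomposition is Proposition~\ref{prop:dec}. By Theorem~\ref{thmI}, a
factor is not semisimple exactly when $P$ is smooth with $r\ge2$, or when
$P=O$ with $p\ge3$ or $q\ge2$. Count the bases of
Proposition~\ref{prop:smooth} and Theorem~\ref{thm:node} using
\eqref{eq:exp}. When $q=1$, the element $\rho$ accounts for a factor
$\exp(T^2/2)$, which counts all perfect matchings. Passing to reduced
products replaces it by the generating function of the ranks of the Brauer
form.
\end{proof}

We record the consequence for oriented theories with polynomial generating
function. This is the setting of the conjectural basis in
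\cite[Section 7]{KOK}.

\begin{corollary}\label{cor:oriented}
Let $\sum_g\alpha_gT^g$ be a polynomial of degree $q\ge2$. In the oriented
theory with evaluation $\alpha$, the state space of $n$ circles has the
following basis: the oriented surfaces in which every component has genus $g$
and $\ell\ge1$ boundary circles with $g+\ell\le q+1$. Its Gram determinant is
$\pm\alpha_q^{\,\kappa}$, where $\kappa$ is the total number of components of
all the basis surfaces.
\end{corollary}

\begin{proof}
Take $\beta=\gamma=0$. Then $p=0$, $\delta=\alpha_q$ and $y\in I_e$. The
oriented surfaces are the products of the $x^g\xi$, and their pairing is the
same in both theories. The lifts in Lemma~\ref{lem:cumulant} can be chosen in
$\kk[x]^{\otimes k}$. Then $\tilde c$ is a combination of oriented surfaces
for $c=x^g\xi$. If $g+\ell>q+1$, this $c$ lies in $K_\ell$ by (i) and (ii) in
the proof of Lemma~\ref{lem:span}. The induction in that proof shows that the
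stated surfaces span.

Modulo negligible morphisms $x^g\xi=z^g\xi$, so these surfaces are the
$\cB$-products with all $J$ empty. For this subfamily, the matrix of
$(\ ,\ )_0$ in the proof of Lemma~\ref{lem:indep} has one non-zero entry in
each row and column. In the row of a surface with $k$ components this entry
is $\delta^k$. Now apply Lemma~\ref{lem:weights}.
\end{proof}

\section{Geometric progressions}\label{sec:III}

Let $\alpha,\beta,\gamma$ be as in Theorem~\ref{thmIII}. The category in that
theorem is $\UC_{e,I}$ with $I=(x-\lambda)$. The set $\mathcal T_n$ of
\cite[Section 7]{Cz} consists of the products of the cobordisms $\xi_J$,
$y\xi$ and $y^2\xi$.

\begin{proof}[Proof of Theorem \ref{thmIII}]
We have $R/I=\kk[y]/(y^3-\lambda y)\cong\kk^3$, with points $Q_\lambda$,
$P_\mu$ and $P_{-\mu}$. Evaluating on $1,y,y^2$ shows that
\[
e(f)=\lambda^{-1}\big(2t\,f(Q_\lambda)+t_+f(P_\mu)+t_-f(P_{-\mu})\big).
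\]
The equivalence follows from Propositions \ref{prop:dec} and
\ref{prop:simple}.

Let $\xi_J^0,\xi^+,\xi^-$ be the components of $\xi_J$ under the three
idempotents of $R/I$. By the same propositions their products form a basis of
$\Hom(0,n)$, indexed by the coloured partitions $\tau$ of the statement. On
each block,
\[
\xi_J=\xi_J^0+\xi^++\xi^-,\qquad y\xi=\mu(\xi^+-\xi^-),\qquad
y^2\xi=\lambda(\xi^++\xi^-).
\]
This change of basis has determinant $\pm2\mu^3$, so $\mathcal T_n$ is a
basis. For a fixed partition, the transition matrix is the tensor product of
these matrices over the blocks. The exponent of $2\mu^3$ in its determinant is
the number of ways to choose one block and label all the others. This equals
$\sum k_+$, and also $\sum k_-$, summed over the $\tau$ with that partition.
Hence the square of the full transition determinant is
\begin{equation}\label{eq:trans}
\prod_\tau(2\mu^3)^{k_++k_-}.
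\end{equation}

By \eqref{eq:glue}, if $\tau$ and $\tau'$ have $k$ and $k'$ blocks, then
\begin{equation}\label{eq:scale}
(\tau,\tau')=\lambda^{n-k-k'}G(\tau,\tau'),
\end{equation}
where $G(\tau,\tau')$ is a product over the components of the gluing graph. A
component of colour $\pm$ contributes $t_\pm$, an orientable component of
colour $0$ contributes $2t$, and any other component contributes zero.

We compute $\det G$ by Lindstr\"om's method \cite{L}. Write $\tau\le\sigma$ if
each block of $\tau$ lies in a block of $\sigma$ of the same colour, and, for
colour $0$, carries the restricted sign function. This is a partial order.
Suppose first that $t,t_\pm$ are positive integers, and put
\[
\Omega=\{\pm1,\dots,\pm t\}\sqcup\{1,\dots,t_+\}\sqcup\{1,\dots,t_-\},
\]
with the involution that changes signs in the first part and fixes the rest.
A map $\{1,\dots,n\}\to\Omega$ has a type $\sigma$, whose blocks are the
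non-empty preimages of orbits, with the induced colours and signs. The number
of maps of type $\sigma$ is
\[
N_\sigma=2^{k_0}[t]_{k_0}[t_+]_{k_+}[t_-]_{k_-}.
\]
A map whose type is $\ge\tau$ and $\ge\tau'$ is determined by one value on
each component of the gluing graph, and the number of such maps is
$G(\tau,\tau')$. So
\[
G(\tau,\tau')=\sum_{\sigma\ge\tau,\ \sigma\ge\tau'}N_\sigma .
\]
This identity is polynomial in $t,t_\pm$, so it holds for all their values.
It says that $G=\zeta\,\mathrm{diag}(N_\sigma)\,\zeta^{T}$, where $\zeta$ is
the unitriangular incidence matrix of the order. Thus
$\det G=\prod_\tau N_\tau$. Combining this with \eqref{eq:trans} and
\eqref{eq:scale} gives the stated formula.
\end{proof}

For $n=1$ the formula gives
$8tt_+t_-=(\lambda\alpha_0-\gamma_0)(\gamma_0^2-\lambda\beta_0^2)$. For $n=2$
it gives
\[
\lambda^3(2t)^7(2t-2)\prod_\pm(2t_\pm)^6(2t_\pm-2).
\]
Both agree with the determinants computed in \cite[Section 7]{Cz}.

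\end{document}
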